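# The sharp defective log-Sobolev inequality on every Carnot group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antonelli, Calzi and Gordina proved that the heat kernel measure of an H-type group satisfies a defective log-Sobolev inequality with constant $\vartheta$ if and only if $\vartheta>4$. We prove this for every non-abelian Carnot group, with a polynomial bound on the defect as $\vartheta\downarrow4$. On every group of step two we determine the optimal defect up to a bounded error: it is $\frac m2\log\frac1{\vartheta-4}+O(1)$, where $m$ is the dimension of the second layer. On the Engel group the defect grows at least like a power. The proofs also give the Li–Yau inequality with any coefficient greater than $1$ on all Carnot groups, and with coefficient $1$ in step two.

## 1. Introduction

Let $G$ be a non-abelian Carnot group of step $s$, with Lie algebra $\mathfrak g=V_1\oplus\dots\oplus V_s$. Fix any inner product on $V_1$ and an orthonormal basis $X_1,\dots,X_r$ of left-invariant fields. Put
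$$\nabla=(X_1,\dots,X_r),\qquad \Delta=\sum_iX_i^2,\qquad n=\dim\mathfrak g,\qquad Q=\sum_kk\dim V_k .$$
Let $d(x)$ be the Carnot–Carathéodory distance from the identity to $x$. Let $p_t$ be the convolution kernel of $e^{t\Delta}$, and let $d\mu_t=p_t\,dx$.

For $\vartheta>0$, let $\eta_G(\vartheta)\in[0,\infty]$ be the least $\eta$ such that
$$\int f^2\log f^2\,d\mu_t\le\eta+\vartheta t\int|\nabla f|^2d\mu_t\tag{1}$$
for all $t>0$ and all $f\in W^{1,2}(G,\mu_t)$ with $\int f^2d\mu_t=1$. By dilation it suffices to consider one value of $t$. By density and Fatou's lemma it suffices to consider $f\in C_c^\infty(G)$.

### Previous results

Antonelli, Calzi and Gordina [ACG] proved that, for H-type groups, $\eta_G(\vartheta)<\infty$ if and only if $\vartheta>4$. They give no rate as $\vartheta\downarrow4$. Their proof needs precise asymptotics of $p_t$ and its derivatives. Their Appendix B describes the obstacles to extending it, already for non-isotropic Heisenberg groups.

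It is also known that $\eta_G(\vartheta)=0$ for sufficiently large $\vartheta$. This follows from the gradient estimates of H.-Q. Li [Li] on the Heisenberg group, of Eldredge [E] and Hu–Li [HL] on H-type groups, and of Mao–Zhang [MZ] on the free step-two group with three generators. Baudoin and Yang [BY] recently proved it on every Carnot group. They derive it from the Li–Yau inequality
$$|\nabla\log p_t|^2\le\alpha\,\partial_t\log p_t+C/t,\tag{2}$$
which they establish with some $\alpha\ge1$ depending on $Q$. In step two, (2) with some $\alpha>1$ also follows from [BG]. These results give a finite threshold for $\vartheta$ without identifying it. To my knowledge, the threshold was known only in the H-type case.

### New results

**Theorem A.** Let $G$ be a non-abelian Carnot group of step $s$.

1. $\eta_G(\vartheta)<\infty$ if and only if $\vartheta>4$. More precisely, there is $C$ such that for $0<\varepsilon\le1$,
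$$\frac{Q-n}{2}\log\frac1\varepsilon-C\ \le\ \eta_G(4+\varepsilon)\ \le\ C\varepsilon^{-(6s+3)^s}.$$
2. If $s=2$ and $m=\dim V_2$, then
$$\eta_G(4+\varepsilon)=\frac m2\log\frac1\varepsilon+O(1)\qquad(0<\varepsilon\le1).$$
3. On the Engel group, $\eta_G(4+\varepsilon)\ge c\,\varepsilon^{-1/3}$ for small $\varepsilon$.

Part 1 removes the H-type hypothesis from the theorem of [ACG]. Part 2 sharpens that theorem even on the Heisenberg group. Part 3 shows that the power in part 1 cannot be replaced by a logarithm in general. We do not determine the optimal power for $s\ge3$, nor the best constant in the inequality without defect.

The upper bounds come from the following pointwise estimates. Write
$$u=\log p_1,\qquad \dot u=\partial_t\log p_t\big|_{t=1}=\Delta u+|\nabla u|^2 .$$

**Theorem B.**

1. With $b=(6s+3)^{-s}$,
$$\Delta u\ge-C(1+d)^{2-2b},\qquad \dot u+u\ge-C(1+d)^{2-2b}.$$
Consequently (2) holds for every $\alpha>1$, with $C$ depending on $\alpha$.
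2. If $s=2$ and $m=\dim V_2$, then
$$X_i^2u\ge-C,\qquad \dot u\ge\frac{d^2}4-C,\qquad p_1\ge c\,(1+d)^{-m}e^{-d^2/4}.$$
In particular (2) holds with $\alpha=1$.

### Method and credits

The reduction to a lower bound for a potential (Lemma 1) is that of [ACG]. In §3 we average derivatives over the increments of a random walk and descend the lower central series. This is in the spirit of Avez's ratio limit argument [Av] and of Margulis's Liouville theorem [Ma]. Bridge measures and logarithmic derivative bounds related to Lemma 2 also appear in [BY, §4].

In §4 we use the classical fact that Lévy areas are linear in each Brownian coordinate separately. The first inequality of Theorem B(2) is a heat kernel analogue of the horizontal semiconcavity of $d^2$ used in [BR]. Theorem A(3) parallels the failure of the measure contraction property on the Engel group [BoR].

## 2. Preliminaries

Positive constants $c,C$ may change from line to line. They never depend on $t$, on $\varepsilon$, or on the point of $G$. Fix a Euclidean norm on $\mathfrak g$ and let $\delta_\lambda$ denote the dilations. We write $f*g(x)=\int f(xy^{-1})g(y)\,dy$, so that $D(f*g)=f*Dg$ for left-invariant differential operators $D$. We use three known facts.

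**(F1)** The kernel $p_t$ is smooth and positive. It satisfies $p_t(x^{-1})=p_t(x)$, $p_t*p_\tau=p_{t+\tau}$, and $p_{\lambda^2t}(\delta_\lambda x)=\lambda^{-Q}p_t(x)$. For every left-invariant $D$,
$$p_1\ge ce^{-Cd^2},\qquad |Dp_1|\le C_De^{-cd^2}.$$
See [VSC, Ch. IV].

**(F2)** If $g\in C_c^\infty(G)$ and $\int g^2dx=1$, then
$$\int g^2\log g^2\,dx\le4\int|\nabla g|^2dx+C .$$
Indeed, the Sobolev inequality [VSC, Ch. IV] and Jensen's inequality bound the left side by $\frac Q2\log\big(C\int|\nabla g|^2dx\big)$.

**(F3)** For every $x$, $-4t\log p_t(x)\to d(x)^2$ as $t\to0$ (Léandre). Moreover, there is a nonempty open set on which $d$ is smooth and, uniformly as $t\to0$,
$$p_t(x)=t^{-n/2}e^{-d(x)^2/4t}\big(c_0(x)+O(t)\big),$$
with $c_0$ smooth and positive (Ben Arous [BA]).

Both statements of (F3) are proved for complete manifolds in [NS]; see §1 there. The expansion applies near any smooth point of the distance, and such points form an open dense set [ABB, Ch. 11]. The minimizer to such a point is unique, non-conjugate and not abnormal. By analyticity it has no abnormal subsegment.

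Define
$$W=|\nabla u|^2+2\Delta u+u=\dot u+u+\Delta u .$$

**Lemma 1.** If $W\ge-\Phi(d)$ for a function $\Phi\ge0$, then for $0<\varepsilon\le1$,
$$\eta_G(4+\varepsilon)\le C+\sup_{\rho\ge0}\Big[\big(1+\tfrac\varepsilon4\big)\Phi(\rho)-c\varepsilon\rho^2\Big].$$

*Proof.* Let $f\in C_c^\infty$ satisfy $\int f^2d\mu_1=1$, and put $g=f\sqrt{p_1}$. Then
$$\int f^2\log f^2d\mu_1=\int g^2\log g^2\,dx-\int g^2u\,dx .$$
Integration by parts gives
$$\int|\nabla f|^2d\mu_1=\int|\nabla g|^2dx+\frac14\int g^2(W-u)\,dx .$$
Hence, by (F2),
$$\int f^2\log f^2d\mu_1-(4+\varepsilon)\int|\nabla f|^2d\mu_1\le C+\int g^2\Big[\tfrac\varepsilon4u-\big(1+\tfrac\varepsilon4\big)W\Big]dx .$$
Finally, $u\le C-cd^2$ by (F1). ∎

## 3. Groups of arbitrary step

By (F1), a function bounded in absolute value by $Ce^{-cd^2}$ is bounded by a multiple of $p_A$ for every sufficiently large $A$. Such bounds can be convolved with heat kernels. In particular, $p_t\le Cp_{t+A}$ for $t\ge1$ and large $A$. We may therefore let the constant $A$, like $C$, increase from line to line. Put
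$$\mathcal R=\{(t,x):t\ge1,\ d(x)\le3t\}.$$

**Lemma 2.** Let $D$ be a left-invariant differential operator and let $j\ge1$.

(a) For $t\ge1$, we have $|Dp_t|+(1+d/t)^jp_t\le Cp_{t+A}$ on $G$.

(b) For every $A>0$, we have $p_{t+A}\le C_Ap_t$ on $\mathcal R$.

(c) Let $D$ be homogeneous of degree $j$ and let $\beta\ge0$. Suppose $D\log p_t\ge-Ct^{-\beta}$ whenever $t\ge1$ and $d\le t$. Then, for $t\ge1$ and on all of $G$,
$$D\log p_t\ge-Ct^{-\beta}(1+d/t)^j,\qquad p_t\,D\log p_t\ge-Ct^{-\beta}p_{t+A}.$$

*Proof.* (a) The bound on $Dp_t$ follows from $Dp_t=p_{t-1}*Dp_1$. For the other term, let $N=\lfloor t\rfloor$ and $\tau=t/N\in[1,2)$. By the triangle inequality and convexity,
$$\big(1+d(y_1\cdots y_N)/t\big)^j\le\frac1N\sum_i(1+d(y_i))^j .$$
Insert this in $p_t=p_\tau^{*N}$ and use $(1+d)^jp_\tau\le Cp_{\tau+A}$.

(b) Let $T=t+A$ and $\tau=A+1$. By compactness we may assume $T\ge2\tau$. Write $T=N\tau+\sigma$ with an integer $N\ge1$ and $\sigma\in[\tau,2\tau)$. Let $\mathbb E$ denote expectation for the probability density
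$$p_T(x)^{-1}\,p_\tau(y_1)\cdots p_\tau(y_N)\,p_\sigma\big((y_1\cdots y_N)^{-1}x\big)$$
on $G^N$. By (F1) we have $p_\sigma\le C$ and, since $d(x)\le3T$, also $p_T(x)\ge e^{-CN}$. So for small $c$,
$$\mathbb E\exp\Big(c\sum_id(y_i)^2\Big)\le e^{CN}.$$
By Jensen's inequality, some index $i$ satisfies $\mathbb E\,d(y_i)^2\le C$. The semigroup property and Jensen's inequality now give
$$\frac{p_t(x)}{p_T(x)}=\mathbb E\,\frac{p_1(y_i)}{p_\tau(y_i)}\ge c\,\mathbb E\,e^{-Cd(y_i)^2}\ge c'.$$

(c) If $\lambda=d(x)/t>1$, then $D\log p_t(x)=\lambda^j(D\log p_{\lambda^2t})(\delta_\lambda x)$ and $d(\delta_\lambda x)=\lambda^2t$. This gives the first bound, and (a) gives the second. ∎

Parts (a) and (b), followed by (c) for $D=\pm Z$, give
$$|Dp_t|\le Cp_t\ \text{ on }\mathcal R,\qquad |Z\log p_t|\le C(1+d/t)^k\quad(Z\in V_k,\ |Z|=1,\ t\ge1).\tag{3}$$

Let $\mathfrak n_k=V_k\oplus\dots\oplus V_s$, which is an ideal. We say that $H_k(a)$ holds if
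$$|Up_t|\le C|U|\,t^{-a}p_{t+A}\quad\text{on }G,\text{ for all }U\in\mathfrak n_k\text{ and }t\ge1.$$
Since $\mathfrak n_{s+1}=0$, the statement $H_{s+1}(1)$ is trivial.

**Lemma 3.** Let $1\le k\le s$. Assume $H_{k+1}(a)$ with $0<a\le1$, and put $\beta=a/(2s+1)$. Then for every unit vector $Z\in V_k$,
$$Z^2\log p_t\ge-Ct^{-\beta}\quad\text{on }\mathcal R .$$

*Proof.* We first show that for $X\in\mathfrak g$, $U\in\mathfrak n_{k+1}$ and $t\ge2$,
$$|XUp_t|+|UXp_t|\le C|X||U|\,t^{-a}p_{t+A}.\tag{4}$$
Write $\mathrm{Ad}_yU=\sum_lc_l(y)U_l$, where $(U_l)$ is a basis of $\mathfrak n_{k+1}$ and the $c_l$ are polynomials. Differentiating $p_t(x)=\int p_{t-1}(xy^{-1})p_1(y)\,dy$ gives $Up_t=\sum_l(U_lp_{t-1})*(c_lp_1)$. Hence
$$XUp_t=\sum_l(U_lp_{t-1})*X(c_lp_1).$$
Now use $H_{k+1}(a)$ and $|X(c_lp_1)|\le C|X||U|\,p_A$. The bound on $UXp_t$ follows because $[U,X]\in\mathfrak n_{k+1}$.

Fix $(t,x)\in\mathcal R$. By compactness we may assume that $t$ is large. Let $L=\lfloor t^\beta\rfloor$ and $f=p_{t-L}$, so that $t-L\ge t/2\ge2$. Let $y_1,\dots,y_L$ be independent with law $\mu_1$. Set
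$$Y=xy_1\cdots y_L,\qquad \zeta_i=-(Z\log p_1)(y_i)\quad(1\le i\le L),$$
$$Z_i=\mathrm{Ad}_{(y_{i+1}\cdots y_L)^{-1}}Z\quad(0\le i\le L).$$
Replacing $y_i$ by $y_i\exp(\sigma Z)$ replaces $Y$ by $Y\exp(\sigma Z_i)$. The same holds for $x$, with $i=0$. Differentiation in $x$ therefore gives
$$p_t(x)=\mathbb Ef(Y),\qquad Zp_t(x)=\mathbb E(Z_0f)(Y),\qquad Z^2p_t(x)=\mathbb E(Z_0^2f)(Y).$$
Integration by parts in $y_i$ and $y_j$ gives
$$\mathbb E[\zeta_if(Y)]=\mathbb E(Z_if)(Y),\qquad \mathbb E[\zeta_i\zeta_jf(Y)]=\mathbb E(Z_iZ_jf)(Y)\quad(i<j).$$
In these formulas each $Z_i$ acts on $f$ as a fixed element of $\mathfrak g$. All these operations are justified by (F1).

Let $\rho=\sum_l(1+d(y_l))$. Then $Z_i-Z\in\mathfrak n_{k+1}$ and $|Z_i-Z|\le C\rho^s$. Also $Z_iZ_j-Z^2=(Z_i-Z)Z_j+Z(Z_j-Z)$. So $H_{k+1}(a)$ and (4) give, for all $0\le i,j\le L$,
$$|Z_if-Zf|+|Z_iZ_jf-Z^2f|\le C\rho^{2s}t^{-a}p_{t-L+A}.$$
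We have $\rho^{2s}\le L^{2s-1}\sum_l(1+d(y_l))^{2s}$ and $(1+d)^{2s}p_1\le Cp_{1+A}$. Thus the right side, evaluated at $Y$, has expectation at most
$$CL^{2s}t^{-a}p_{t+A}(x)\le Ct^{-\beta}p_t(x),$$
by Lemma 2(b). In the same way, (3) gives $\mathbb E[\zeta_i^2f(Y)]\le Cp_t(x)$.

Put $\bar\zeta=L^{-1}\sum_i\zeta_i$. Since $Zp_t/p_t$ and $Z^2p_t/p_t$ are bounded on $\mathcal R$, we obtain at $x$
$$\frac{\mathbb E[\bar\zeta f(Y)]}{\mathbb Ef(Y)}=\frac{Zp_t}{p_t}+O(t^{-\beta}),\qquad \frac{\mathbb E[\bar\zeta^2f(Y)]}{\mathbb Ef(Y)}=\frac{Z^2p_t}{p_t}+O\Big(t^{-\beta}+\frac1L\Big).$$
By the Cauchy–Schwarz inequality, the square of the first quantity is at most the second. Since $Z^2\log p_t=Z^2p_t/p_t-(Zp_t/p_t)^2$, the lemma follows. ∎

**Lemma 4.** In the situation of Lemma 3, if $k\ge2$ then $H_k(\beta/3)$ holds.

*Proof.* Let $t$ be large and $d(x)\le t$. Put $\sigma=t^{2\beta/3}$ and $\varphi(\tau)=\log p_t(x\exp\tau Z)$. For $|\tau|\le\sigma$,
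$$d(\exp\tau Z)\le C\sigma^{1/k}\le C\sigma^{1/2}\le t .$$
So a shortest path from $x$ to $x\exp\tau Z$ stays in $\{d\le2t\}$, where $|\nabla\log p_t|\le C$ by (3). Together with Lemma 3 and Taylor's formula, this gives
$$\pm\sigma\varphi'(0)-Ct^{-\beta}\sigma^2\le\varphi(\pm\sigma)-\varphi(0)\le C\sigma^{1/2}.$$
Therefore $|Z\log p_t(x)|\le Ct^{-\beta/3}$. For bounded $t\ge1$ the same holds by compactness. Lemma 2(c), applied to $\pm Z$, gives $|Zp_t|\le Ct^{-\beta/3}p_{t+A}$ on $G$. The layers above $V_k$ are covered by $H_{k+1}(a)$. ∎

**Proof of Theorem B(1).** Starting from $H_{s+1}(1)$, Lemma 4 yields $H_2\big((6s+3)^{-(s-1)}\big)$. Lemma 3 with $k=1$ and Lemma 2(c) then give
$$\Delta\log p_t\ge-Ct^{-b}\ \text{ on }\mathcal R,\qquad p_t\,\Delta\log p_t\ge-Ct^{-b}p_{t+A}\ \text{ on }[1,\infty)\times G.\tag{5}$$

Let $\Psi_t=t\,\partial_tp_t+p_t\log p_t$. A direct computation shows that
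$$(\partial_t-\Delta)\Psi_t=\Delta p_t-\frac{|\nabla p_t|^2}{p_t}=p_t\,\Delta\log p_t .$$
By (F1) and (3), both $\Psi_t$ and the right side are smooth and bounded on $[1,T]\times G$. Hence Duhamel's formula holds:
$$\Psi_T=\Psi_1*p_{T-1}+\int_1^T(p_t\,\Delta\log p_t)*p_{T-t}\,dt.\tag{6}$$
Since $|\Psi_1|\le Cp_A$, (5) implies $\Psi_T\ge-CT^{1-b}p_{T+A}$. By Lemma 2(b), $\Psi_T/p_T\ge-CT^{1-b}$ on $\mathcal R$.

Now let $\lambda=d(x)\ge1$, $T=\lambda^2$ and $x'=\delta_\lambda x$. Then $(T,x')\in\mathcal R$, and scaling gives
$$\Delta u(x)=T\,\Delta\log p_T(x'),\qquad(\dot u+u)(x)=\frac{\Psi_T(x')}{p_T(x')}+\frac Q2\log T .$$
Both quantities are at least $-Cd(x)^{2-2b}$. On $\{d\le1\}$ they are bounded.

It follows that $\dot u\ge cd^2-C$. Hence $|\nabla u|^2-\alpha\dot u=-\Delta u-(\alpha-1)\dot u$ is bounded above for each $\alpha>1$. By scaling, this is (2). ∎

**Upper bound in Theorem A(1).** Theorem B(1) gives $W\ge-C(1+d)^{2-2b}$. By Lemma 1,
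$$\eta_G(4+\varepsilon)\le C\varepsilon^{-(1-b)/b}\le C\varepsilon^{-(6s+3)^s}.\qquad∎$$

## 4. Groups of step two

### 4.1 Conditioning on the endpoint

We first work on the free step-two group $\mathbb F$ of rank $r$. Its points are pairs $(x,z)$, with $x\in\mathbb R^r$ and $z$ a skew-symmetric matrix. With the convention $\partial_{z_{ji}}=-\partial_{z_{ij}}$,
$$X_i=\partial_{x_i}-\frac12\sum_{j\ne i}x_j\partial_{z_{ij}} .$$
Let $w$ be a standard Brownian motion in $\mathbb R^r$ on $[0,1]$. Then $q=p_{1/2}$ is the density of
$$\Gamma=(w(1),z(w)),\qquad z_{ij}(w)=\frac12\int_0^1(w_i\,dw_j-w_j\,dw_i).$$

In this section $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2[0,1]$. We write $J\varphi(t)=\int_0^t\varphi$ and $J^*\varphi(t)=\int_t^1\varphi$.

Fix $i$. Let $S_i=\operatorname{span}\{1,\ w_j:j\ne i\}$, which almost surely has dimension $r$. Let $\Pi_i$ be the orthogonal projection onto $S_i$. A basis of $S_i$ is
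$$\varphi_i=1,\qquad\varphi_j=\tfrac12w_j(1)-w_j\quad(j\ne i).$$
By integration by parts, the coordinates of $\Gamma$ that involve $w_i$ are
$$y_i:=x_i=\int\varphi_i\,dw_i,\qquad y_j:=z_{ij}=\int\varphi_j\,dw_i\quad(j\ne i).$$
Given $(w_j)_{j\ne i}$, the vector $y$ is centred Gaussian with covariance $M=(\langle\varphi_j,\varphi_l\rangle)_{j,l}$. Define
$$f_i=\sum_j(M^{-1}y)_j\,\varphi_j,\qquad F_i=Jf_i,\qquad\xi_i=w_i-F_i .$$
Thus $f_i$ is the element of $S_i$ characterized by
$$\langle f_i,\varphi\rangle=\int\varphi\,dw_i\qquad(\varphi\in S_i).\tag{7}$$

Let $\mathcal G_i=\sigma(\Gamma,\ w_j:j\ne i)$. Then $f_i$ is $\mathcal G_i$-measurable. Given $\mathcal G_i$, the process $\xi_i$ is centred Gaussian, with
$$\operatorname{Var}\big(\langle\xi_i,\psi\rangle\mid\mathcal G_i\big)=\|(I-\Pi_i)J^*\psi\|^2.\tag{8}$$

Do this for every $i$. Write $f_i=v_i+\sum_jB_{ij}w_j$, with $v_i\in\mathbb R$ and $B_{ii}=0$. Then
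$$w(t)=tv+B\,Jw(t)+\xi(t).\tag{9}$$

Call a random variable $R$ **tame** if $\mathbb E[|R|^k\mid\Gamma]\in L^\infty$ for every integer $k\ge1$. Sums and products of tame variables are tame. The next lemma says that, however far away the endpoint is, the matrix and the forcing term in (9) are of order one.

**Lemma 5.** Let $S=\operatorname{span}\{1,w_1,\dots,w_r\}$ and
$$\Lambda=\sup\{\|\varphi\|_\infty/\|J\varphi\|:\ 0\ne\varphi\in S\}.$$
Then $\|\xi\|_\infty$, the operator norm $|B|$, and $\Lambda$ are tame.

*Proof.* *Step 1: the forcing term.* Given $\mathcal G_i$, the sum of $\xi_i$ and a suitable independent centred Gaussian process is a Brownian motion. By Jensen's inequality, $\|\xi_i\|_\infty$ is tame.

*Step 2: nondegeneracy.* Let
$$T_i=\operatorname{span}\{t,\ w_l,\ Jw_l:l\ne i\},\qquad D_i=\operatorname{dist}_{L^2}(Jw_i,T_i).$$
We claim that $1/D_i$ is tame. Fix $k$, and let $\mathcal P$ be the space of polynomials of degree less than $k+3r$. Since $J^*$ is injective, $\|J^{*2}\psi\|\ge c_k\|\psi\|$ on $\mathcal P$.

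Condition on $\mathcal G_i$. The requirements $\psi\perp T_i$ and $J^{*2}\psi\perp S_i$ amount to at most $3r-1$ linear conditions. So they hold on some subspace $\mathcal P'\subset\mathcal P$ of dimension $k+1$. By (8), for $\psi\in\mathcal P'$ the conditional variance of $\langle Jw_i,\psi\rangle$ is $\|J^{*2}\psi\|^2\ge c_k^2\|\psi\|^2$.

The orthogonal projection of $Jw_i$ onto $\mathcal P'$ is therefore a Gaussian vector whose density is bounded in terms of $k$ and $r$ only. Its norm is at most $D_i$, because $\mathcal P'\perp T_i$. Since $|\cdot|^{-k}$ is locally integrable in $\mathbb R^{k+1}$, we get $\mathbb E[D_i^{-k}\mid\mathcal G_i]\le C_k$.

*Step 3: the matrix.* For $j\ne i$, the $j$-th component of (9) shows that $B_{ji}Jw_i+\xi_j\in T_i$. Hence $|B_{ji}|\le\|\xi_j\|/D_i$, and $|B|$ is tame.

*Step 4: comparison of norms.* Let $\varphi=a_0+a\cdot w\in S$. By the definition of $D_l$,
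$$|a_l|\le\|J\varphi\|/D_l\qquad(1\le l\le r).\tag{10}$$
Let $h=1/(1+|B|)$ and $I=[t_0,t_0+h]\subset[0,1]$. Let $\tilde w$ solve $\tilde w'=v+B\tilde w$ with $\tilde w(t_0)=w(t_0)$, and put $\tilde\varphi=a_0+a\cdot\tilde w$. By (9) and Gronwall's inequality,
$$\sup_I|\varphi-\tilde\varphi|\le2e\,|a|\,\|\xi\|_\infty.\tag{11}$$

Let $\chi$ be the characteristic polynomial of $hB$. By the Cayley–Hamilton theorem, $\psi(\sigma)=\tilde\varphi(t_0+h\sigma)$ solves $\chi(\partial_\sigma)\partial_\sigma\psi=0$. Since $|hB|\le1$, this is a monic equation of order $r+1$ whose coefficients are bounded in terms of $r$. All solutions of such equations satisfy
$$\|\psi\|_\infty\le C_r\inf_{\kappa\in\mathbb R}\|\kappa+J\psi\| .$$
Indeed, the coefficients and the normalized initial data range over a compact set, on which both sides are continuous and positive.

Rescale this inequality to $I$, and use the primitive of $\tilde\varphi$ that agrees with $J\varphi$ at $t_0$. With (11), we obtain
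$$\sup_I|\varphi|\le C\big(h^{-3/2}\|J\varphi\|+|a|\,\|\xi\|_\infty\big).$$
Such intervals cover $[0,1]$. By (10),
$$\Lambda\le C\Big((1+|B|)^{3/2}+\|\xi\|_\infty\sum_lD_l^{-1}\Big),$$
which is tame. ∎

By (7) with $\varphi=1$, the $C^1$ path $F=(F_1,\dots,F_r)$ satisfies $F(1)=w(1)$. It also has nearly the same areas as $w$.

**Lemma 6.** $|z(w)-z(F)|$ is tame.

*Proof.* Fix $i\ne j$. We have $z_{ij}(w)=\int w_i\,dw_j-\frac12x_ix_j$, and similarly for $F$. Since $w_i\in S_j$, (7) gives
$$z_{ij}(w)-z_{ij}(F)=\langle w_i,f_j\rangle-\langle F_i,f_j\rangle=\langle\xi_i,f_j\rangle .$$

On an enlarged probability space, let $\hat\xi_i$ be a conditionally independent copy of $\xi_i$ given $\mathcal G_i$. Let $\hat w$ be $w$ with $w_i$ replaced by $F_i+\hat\xi_i$. Then $(\hat w,\Gamma)$ has the same law as $(w,\Gamma)$. We mark the objects built from $\hat w$ with hats; Lemma 5 applies to them too.

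Since $\hat w_j=w_j$, we have $J(f_j-\hat f_j)=\hat\xi_j-\xi_j$. Also
$$f_j-\hat f_j=\varphi+\hat B_{ji}(\xi_i-\hat\xi_i)\quad\text{for some }\varphi\in S.$$
It follows that $\|J\varphi\|$ is tame, and hence so is $\|\varphi\|_\infty\le\Lambda\|J\varphi\|$. Thus $\langle\xi_i,f_j-\hat f_j\rangle$ is tame.

Finally, $J^*\hat f_j=w_j(1)-w_j+\hat\xi_j$, and $w_j(1)-w_j\in S_i$. By (8), given $\mathcal G_i$ and $\hat\xi_i$, the variable $\langle\xi_i,\hat f_j\rangle$ is centred Gaussian with variance at most $\|\hat\xi_j\|^2$. So it is tame as well. ∎

### 4.2 The differential inequalities

**Proposition 7.** On every step-two Carnot group, for unit vectors $Z\in V_2$,
$$|Z\log p_t|\le\frac Ct,\qquad X_i^2\log p_t\ge-\frac Ct,\qquad t\,\partial_t\log p_t\ge\frac{d^2}{4t}-C .$$

*Proof.* By scaling we may take $t=1/2$. We start with $\mathbb F$.

Fix $i$ and let $\mathcal E_i=x_i\partial_{x_i}+\sum_{j\ne i}z_{ij}\partial_{z_{ij}}$. Each operator $D\in\{\partial_{z_{ij}},X_i,X_i^2,\mathcal E_i\}$ differentiates only in the block of variables $y$. Let $\gamma_M$ be the centred Gaussian density with covariance $M$. Testing against compactly supported functions and conditioning on $(w_j)_{j\ne i}$ gives
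$$\frac{Dq}{q}(\Gamma)=\mathbb E\Big[\frac{D\gamma_M}{\gamma_M}(y)\,\Big|\,\Gamma\Big].$$
Since $X_i=\sum_j\varphi_j(1)\partial_{y_j}$, these identities read
$$\frac{\partial_{z_{ij}}q}q=\mathbb E[B_{ij}\mid\Gamma],\qquad\frac{X_iq}q=-\mathbb E[f_i(1)\mid\Gamma],$$
$$\frac{X_i^2q}q=\mathbb E[f_i(1)^2-K_i\mid\Gamma],\qquad\frac{\mathcal E_iq}q=-\mathbb E[\|f_i\|^2\mid\Gamma],$$
where
$$K_i=\sum_{j,l}\varphi_j(1)(M^{-1})_{jl}\varphi_l(1)=\sup_{\varphi\in S_i,\ \|\varphi\|=1}\varphi(1)^2\le\Lambda^2 .$$
All these weights are integrable, because $\|f_i\|^2$ has a $\chi^2_r$ law and $|f_i(1)|\le\Lambda\|f_i\|$. The inequalities derived below hold almost everywhere, and hence everywhere by continuity.

Lemma 5 gives $|\partial_{z_{ij}}\log q|\le C$. It also gives
$$X_i^2\log q=\operatorname{Var}(f_i(1)\mid\Gamma)-\mathbb E[K_i\mid\Gamma]\ge-C .$$

For the third inequality, first note that $|\partial_{z_{ij}}\log p_t|\le C/t$ and (F3) imply
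$$|d(x,z)^2-d(x,z')^2|\le C|z-z'| .$$
The path $F$ lifts to a horizontal curve from the identity to $(w(1),z(F))$. Therefore
$$\sum_i\|f_i\|^2\ge d\big(w(1),z(F)\big)^2\ge d(\Gamma)^2-C|z(w)-z(F)| .$$
The field $\sum_i\mathcal E_i$ generates the dilations. So scaling and Lemma 6 give, at $t=1/2$,
$$t\,\partial_t\log p_t=-\frac12\Big(Q+\sum_i\mathcal E_i\log q\Big)\ge\frac{d^2}2-C .$$

Now let $G$ be any step-two group of rank $r$. Let $\pi:\mathbb F\to G$ be the homomorphism matching the generators, and let $q_G$ be the density of $\pi(\Gamma)$. If $D$ is left-invariant on $\mathbb F$ with image $D_G$, integration by parts gives
$$\frac{D_Gq_G}{q_G}(\pi\Gamma)=\mathbb E\Big[\frac{Dq}q(\Gamma)\,\Big|\,\pi\Gamma\Big].$$
The first inequality passes to $G$ directly. The second passes by the conditional Jensen inequality. The third passes because $\partial_tp_t=\Delta p_t$ and $d_G\circ\pi\le d_{\mathbb F}$. ∎

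### 4.3 The Gaussian lower bound

**Proposition 8.** On every step-two Carnot group, $p_1\ge c(1+d)^{-m}e^{-d^2/4}$.

*Proof.* Use exponential coordinates $(x,z)\in V_1\times V_2$ with Lebesgue measure, and let $q=p_{1/2}$. For a path $\omega$ in $V_1$ starting at $0$, put $z(\omega)=\frac12\int[\omega,d\omega]$. Let $\beta$ be a standard Brownian bridge in $V_1$. For almost every $x$, the variable $z(tx+\beta)$ has density $(2\pi)^{r/2}e^{|x|^2/2}q(x,\cdot)$. By continuity it suffices to treat such $x$.

Put $d=d(x,z)$. Let $\gamma$ be the projection to $V_1$ of a constant-speed minimizer from the identity to $(x,z)$. Then
$$z(\gamma+\beta)=z+\ell(\beta)+z(\beta),\qquad\ell(\beta)=\int_0^1[\beta,\gamma']\,dt .$$
We claim that there are $K$ and $c$, independent of $(x,z)$, such that the set of paths $\Omega=\{\omega:|\ell(\omega)|\le1,\ |z(\omega)|\le K\}$ satisfies
$$\mathbb P(\beta\in\Omega)\ge c(1+d)^{-m}.\tag{12}$$

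Choose orthonormal $h_1,\dots,h_m$ in the Cameron–Martin space of $\beta$ such that $\ell$ vanishes on their orthogonal complement. Write $\beta=\sum_lN_lh_l+\beta^\perp$, where $N$ is standard Gaussian in $\mathbb R^m$ and independent of $\beta^\perp$. Then
$$|\ell(\beta)|\le Cd\,|N|,\qquad\|\beta-\beta^\perp\|_\infty\le|N|,\qquad|z(\beta)-z(\beta^\perp)|\le C|N|\big(\|\beta^\perp\|_\infty+|N|\big).$$
The last two bounds give $\mathbb E\big(\|\beta^\perp\|_\infty+|z(\beta^\perp)|\big)\le C$. So this sum is at most $2C$ with probability at least $1/2$. Intersecting with the independent event $\{|N|\le c/(1+d)\}$ proves (12).

Let $k(t)=\gamma(t)-tx$, so that $\|k'\|^2=d^2-|x|^2$. Since $\Omega=-\Omega$, the Cameron–Martin formula gives
$$\mathbb P(\beta-k\in\Omega)\ge e^{-\|k'\|^2/2}\,\mathbb P(\beta\in\Omega).$$
On the event $\{\beta-k\in\Omega\}$, the path $tx+\beta=\gamma+(\beta-k)$ satisfies $|z(tx+\beta)-z|\le K+1$. Hence
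$$\int_{|z'-z|\le K+1}q(x,z')\,dz'\ge c(1+d)^{-m}e^{-d^2/2}.$$
By the first inequality of Proposition 7, the left side is at most $Cq(x,z)$. Scaling finishes the proof. ∎

Propositions 7 and 8 prove Theorem B(2).

**Upper bound in Theorem A(2).** By Theorem B(2),
$$W=\dot u+u+\Delta u\ge-m\log(1+d)-C .$$
Lemma 1 then gives
$$\eta_G(4+\varepsilon)\le\big(1+\tfrac\varepsilon4\big)\frac m2\log\frac1\varepsilon+C\le\frac m2\log\frac1\varepsilon+C'.\qquad∎$$

## 5. Lower bounds for the defect

### 5.1 All Carnot groups

Fix $x_0$ in the open set of (F3), and let $R$ be large. Fix a smooth function with compact support in the unit ball and with $L^2$ norm one. Let $\chi$ be its left translate to the unit ball centred at $\delta_Rx_0$. Put $\psi=d^2/4$.

On that ball we have $|\nabla\psi|^2\le\psi=O(R^2)$, and $\Delta\psi=O(1)$ by homogeneity. By scaling and (F3), on the same ball,
$$e^\psi p_1=R^{n-Q}\big(c_0(x_0)+O(1/R)\big).$$
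Let $a_R=\int\chi^2e^\psi p_1\,dx$, which is comparable to $R^{n-Q}$. Then $\theta=e^\psi p_1/a_R$ equals $1+O(1/R)$ on the ball.

Take $f=a_R^{-1/2}\chi e^{\psi/2}$. Then $\int f^2d\mu_1=1$, and
$$\int f^2\log f^2d\mu_1=\int\theta\chi^2\psi\,dx+(Q-n)\log R+O(1),$$
$$4\int|\nabla f|^2d\mu_1\le\int\theta\chi^2\psi\,dx+2\int\theta\,\nabla(\chi^2)\cdot\nabla\psi\,dx+O(1).$$
The cross term is $O(1)$. Indeed, replacing $\theta$ by $1$ changes it by $O(1/R)\cdot O(R)$, and $\int\nabla(\chi^2)\cdot\nabla\psi\,dx=-\int\chi^2\Delta\psi\,dx=O(1)$. Therefore, for $0\le\varepsilon\le1$,
$$\eta_G(4+\varepsilon)\ge(Q-n)\log R-C\varepsilon R^2-C .$$

Since $G$ is non-abelian, $Q>n$. Taking $\varepsilon=0$ and $R\to\infty$ gives $\eta_G(4)=\infty$, and hence $\eta_G(\vartheta)=\infty$ for all $\vartheta\le4$. For $\varepsilon>0$, taking $R$ to be a fixed large multiple of $\varepsilon^{-1/2}$ gives the lower bound in Theorem A(1). In step two, $Q-n=m$. This completes the proof of parts 1 and 2. ∎

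### 5.2 The Engel group

Realize the Engel group on $\mathbb R^4$ by
$$X_1=\partial_1+x_2\partial_3+x_2^2\partial_4,\qquad X_2=\partial_2 .$$
Let $w_1,w_2$ be independent standard Brownian motions, and put
$$T=\int_0^1w_2^2\,dt,\qquad N=\int_0^1w_2^2\,dw_1,\qquad Y=w_2(1)^2 .$$
Under $\mu_{1/2}$, the triple $(x_1,x_2,x_4)$ has the law of $(w_1(1),w_2(1),N)$.

Fix a small $\lambda\in(0,1)$, let $\omega\to\infty$, and put $R=\omega^2/(2\lambda)$. Let $h$ be the probability density with respect to $\mu_{1/2}$ that is proportional to $\exp(Rx_1-\lambda x_4^+)$. The function $\sqrt h$ is locally Lipschitz, and it and its horizontal gradient lie in $L^2(\mu_{1/2})$. By cutoff and mollification it is admissible in (1). Hence
$$\eta_G(4+\varepsilon)\ge\mathcal H-\Big(\frac12+\frac\varepsilon8\Big)\mathcal I,\tag{13}$$
where $\mathcal H=\int h\log h\,d\mu_{1/2}$ and $\mathcal I=\int h\,|\nabla\log h|^2d\mu_{1/2}$.

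*Exact identities.* Let $\psi=\exp(-\lambda(RT+N)^+)$, and let $\mathbb E_\psi$ be expectation under $\psi\,\mathbb P/\mathbb E\psi$. Let $\mathbf 1_+$ be the indicator of $\{RT+N>0\}$. By the Cameron–Martin formula, the law of $(x_1,x_2,x_4)$ under $h\mu_{1/2}$ is that of $(R+w_1(1),\,w_2(1),\,RT+N)$ under $\mathbb E_\psi$.

Gaussian integration by parts gives $\mathbb E_\psi w_1(1)=-\lambda\,\mathbb E_\psi[T\mathbf 1_+]$. Also $\mathbb E_\psi\log(\psi/\mathbb E\psi)\ge0$. Thus
$$\mathcal H\ge\frac{R^2}2-\frac{\omega^2}2\mathbb E_\psi[T\mathbf 1_+],\qquad\mathcal I=R^2-\omega^2\,\mathbb E_\psi[Y\mathbf 1_+]+\lambda^2\,\mathbb E_\psi[Y^2\mathbf 1_+].\tag{14}$$

*Comparison with a Gaussian measure.* Let $\psi_0=e^{-\omega^2T/2}$ and $\mathbb P_0=\psi_0\mathbb P/\mathbb E\psi_0$. By Mehler's formula, $\mathbb E\psi_0=(\cosh\omega)^{-1/2}\ge e^{-\omega/2}$, and $w_2(1)$ is centred Gaussian under $\mathbb P_0$ with variance $\tanh\omega/\omega$. For each real $\kappa$,
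$$\mathbb E_0e^{\kappa\omega T}=\Big(\frac{\cosh\omega}{\cosh\sqrt{\omega^2-2\kappa\omega}}\Big)^{1/2}\longrightarrow e^{\kappa/2}.$$
So, under $\mathbb P_0$, the variable $\omega T$ tends to $1/2$ in probability and has bounded exponential moments. Moreover $\mathbb E_0[\omega Y]\to1$.

Let $\Omega=\{\sup_{[0,1]}w_2^2\le4\omega\}$, so that $\mathbb P(\Omega^c)\le4e^{-2\omega}$. On $\Omega$, and given $w_2$, the variable $\lambda N$ is centred Gaussian with variance at most $4\lambda^2\omega T$. Since $|\psi/\psi_0-1|\le e^{\lambda|N|}-1$, we get
$$\|\mathbf 1_\Omega(\psi/\psi_0-1)\|_{L^2(\mathbb P_0)}\le C\lambda,$$
with $C$ independent of $\lambda$ and of large $\omega$. Under $\mathbb P_0$, the variable $\lambda N$ is bounded in probability while $\lambda RT=\omega^2T/2\to\infty$. Hence $\mathbb E_0\mathbf 1_+\to1$.

Let $V\in\{1,\ \omega T,\ \omega Y,\ \omega^2Y^2\}$. Each such $V$ is bounded in $L^2(\mathbb P_0)$. Since $\psi,\psi_0\le1$, the Cauchy–Schwarz inequality shows that $\Omega^c$ contributes $O(\omega^2e^{-\omega/2})$ to $\mathbb E[\psi V]/\mathbb E\psi_0$ and to $\mathbb E_0V$. Combining these estimates,
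$$\mathbb E_\psi[V\mathbf 1_+]=\mathbb E_0V+O(\lambda)+o(1).$$

*Conclusion.* By (14),
$$\mathcal H-\tfrac12\mathcal I\ge\omega\big(\tfrac14-C\lambda-o(1)\big),\qquad\mathcal I\le R^2+O(1).$$
Fix $\lambda$ small enough. Then (13) gives $\eta_G(4+\varepsilon)\ge\omega/8-C\varepsilon\omega^4$ for all large $\omega$. Taking $\omega$ to be a small multiple of $\varepsilon^{-1/3}$ proves Theorem A(3). ∎

**Remark.** It follows that (2) with $\alpha=1$ fails on the Engel group, so the restriction $\alpha>1$ in Theorem B(1) is needed. Indeed, if $\Delta\log p_t\ge-C/t$, then (6) and Lemma 2(b) give $W\ge-C\log(2+d)$. Lemma 1 would then give a logarithmic defect, contradicting Theorem A(3).
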